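# Spans and commutative monoids: a proof by one pushout square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranch proved that spans of finite sets form the algebraic theory of commutative monoids in ∞-categories. We prove this without cofinality and without the theory of Kan extensions. Filter spans by the size of their apex. One pushout square shows that a commutative monoid sees only the spans whose apex has at most one element, and all such spans are partial maps. The Yoneda lemma does the rest.

## 1. The theorem

We regard groupoids as spaces and (2,1)-categories as ∞-categories. The ∞-category of spaces is $\mathcal S$.

The (2,1)-category $\mathrm{Span}$ has finite sets as objects. Its mapping groupoid $\mathrm{Span}(X,Y)$ consists of the diagrams of finite sets $X\leftarrow V\to Y$, and composition is by pullback. We call $V$ the *apex*.

Identify $\mathrm{Fin}_*$ with the category of finite sets and partial maps. The functor
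$$i:\mathrm{Fin}_*\longrightarrow\mathrm{Span}$$
is the identity on objects and sends a partial map with domain $V$ to $X\supseteq V\to Y$. A span with injective left leg has no nontrivial automorphisms. Hence $i$ identifies $\mathrm{Fin}_*(X,Y)$ with the components of $\mathrm{Span}(X,Y)$ formed by such spans.

A span or partial map is *inert* (Cranch says *collapsing*) if its left leg is injective and its right leg is bijective. A finite decomposition $X\cong\coprod_k X_k$ gives a *standard cone* of inert maps $X\to X_k$. Up to isomorphism, every inert map is a leg of a standard cone. Standard cones are product cones in $\mathrm{Span}$, because a set over $Z\times X$ is the same as a family of sets over the $Z\times X_k$.

A functor $M:\mathrm{Fin}_*\to\mathcal C$ is a *commutative monoid* if it satisfies the Segal condition: for every $X$, including $\varnothing$, the inert maps $\rho_x:X\to 1$ exhibit $M(X)$ as $\prod_{x\in X}M(1)$. Equivalently, $M$ sends all standard cones to product cones. Thus, for $F:\mathrm{Span}\to\mathcal C$,
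$$F\text{ preserves finite products}\iff Fi\text{ is a commutative monoid.}\tag{1}$$
Write $\mathrm{Fun}^\times(\mathrm{Span},\mathcal C)$ and $\mathrm{CMon}(\mathcal C)$ for the corresponding full subcategories of functors.

**Theorem** (Cranch [C, §5]).

**(A)** *For every ∞-category $\mathcal C$, restriction $i^*:\mathrm{Fun}^\times(\mathrm{Span},\mathcal C)\to\mathrm{CMon}(\mathcal C)$ is an equivalence.*

**(B)** *Call a cocartesian fibration over $\mathrm{Span}$ a Lawvere symmetric monoidal ∞-category if it is classified by a functor preserving finite products. Pullback along $i$ is an equivalence from the ∞-category of these to that of symmetric monoidal ∞-categories.*

**(C)** *Let $q:\mathcal E\to\mathrm{Span}$ be a Lawvere symmetric monoidal ∞-category. Let $\mathrm{Alg}^\times(q)$ and $\mathrm{Alg}^\otimes(q)$ be the ∞-categories of sections of $q$ and of $i^*q$, respectively, that send inert maps to cocartesian maps. Then restriction $\mathrm{Alg}^\times(q)\to\mathrm{Alg}^\otimes(q)$ is an equivalence.*

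**(D)** *$\mathrm{Span}$ is equivalent to the algebraic theory of the Barratt–Eccles operad.*

In (C), morphisms of sections lie over the identity of the base, so $\mathrm{Alg}^\otimes(q)$ is Lurie's ∞-category of commutative algebras. The substance of the theorem is (A).

### Previous proofs

Cranch proves (A) using an auxiliary quasicategory, left and right Kan extensions, and cofinality. He repeats the argument with relative Kan extensions to prove (C).

The simplest proof of (A) that I know is due to Bachmann and Hoyois [BH, Proposition C.1], who also obtain (C) as a corollary. They work directly with the right Kan extension along $i$, and evaluate its defining limit over a comma category by a cofinality argument.

Related universal properties of spans are proved by Glasman [G, Appendix A] and Harpaz [Har]. Barkan, Haugseng and Steinebrunner [BHS] extend the comparison to all ∞-operads.

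### What is new

The contribution is a more elementary proof of (A). It replaces the limit over a comma category by one pushout square, applied both to spans and to partial maps. The square is checked by separating the subsets $V\subseteq U$ into those with $V=U$ and those with $V\ne U$.

The proof of (A) uses only the following general facts [L].

- The Yoneda lemma holds, and the Yoneda embedding preserves and reflects products.
- Limits and colimits of space-valued functors are computed pointwise, and $\mathrm{Map}(-,M)$ turns colimits into limits.
- The colimit in $\mathcal S$ of a groupoid-indexed diagram of groupoids is its Grothendieck construction. That is, homotopy orbits are action groupoids.

No functor has to be proved cofinal, and no existence or transitivity theorem for Kan extensions is used. This is the sense in which the proof is simpler. I do not claim a smaller line count than [BH], whose proof is short once that machinery is granted.

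Several ingredients have precedents. For $X=1$, Proposition 2 below is the "special Barratt–Priddy–Quillen theorem" of Boavida de Brito and Moerdijk [BM], proved there using Reedy model structures. Filtering finite sets by cardinality is a classical idea, which Rognes [R] used to prove the stable Barratt–Priddy–Quillen theorem. Lemma 3 appears in [Hau, §2.2]. None of these results is assumed here. Sections 3–5 are formal or routine, and I include them for completeness without claiming novelty.

## 2. The pushout square

Let $\mathcal P=\mathrm{Fun}(\mathrm{Fin}_*,\mathcal S)$, and write $[A,B]$ for its mapping spaces. For a finite set $X$, put
$$S^X=\mathrm{Span}(X,i(-))\in\mathcal P .$$
Let $H^X\subseteq S^X$ consist of the spans with injective left leg. Then $H^X\simeq\mathrm{Fin}_*(X,-)$, so $[H^X,M]\simeq M(X)$.

Let $T$ be either $H^X$ or $S^X$. Let $T_n\subseteq T$ consist of the spans whose apex has at most $n$ elements. This is a subfunctor, since postcomposing with a partial map replaces the apex by a subset. We have $T=\operatorname{colim}_nT_n$. A map out of a set with at most one element is injective, so
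$$H^X_1=S^X_1.\tag{2}$$

Fix $n\geq1$. Let $G$ be the groupoid of maps $f:U\to X$ with $|U|=n$, where $f$ is required to be injective if $T=H^X$. Composing left legs with $f$ gives a map $H^U\to T_n$, which carries $H^U_{n-1}$ into $T_{n-1}$. These maps are coherently natural in $f\in G$: they are restrictions, to unions of components, of the maps $S^U\to S^X$ induced by the inclusion $\mathrm{Fin}^{\mathrm{op}}\to\mathrm{Span}$.

**Lemma 1.** *The following square is a pushout in $\mathcal P$:*
$$
\begin{array}{ccc}
\operatorname{colim}_{G}H^U_{n-1}&\longrightarrow&\operatorname{colim}_{G}H^U\\
\downarrow&&\downarrow\\
T_{n-1}&\longrightarrow&T_n .
\end{array}
$$

*Proof.* Evaluate at $Y$. The upper right corner is the groupoid of diagrams
$$X\xleftarrow{\,f\,}U\hookleftarrow V\to Y,\qquad f\in G,$$
and the right vertical map forgets $U$.

Both horizontal maps are inclusions of components. The complement in the top row consists of the diagrams in which $V\to U$ is bijective. The complement in the bottom row consists of the spans in $T(Y)$ with $|V|=n$. Forgetting $U$ is an equivalence between these complements, with inverse given by $U=V$. So both rows adjoin the same disjoint summand, and the square is a pushout. ∎

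**Proposition 2.** *If $M\in\mathrm{CMon}(\mathcal S)$, then restriction $[S^X,M]\to[H^X,M]\simeq M(X)$ is an equivalence for every $X$.*

*Proof.* Call a map in $\mathcal P$ *good* if $[-,M]$ sends it to an equivalence. Good maps satisfy two-out-of-three. They are closed under colimits of arrows, cobase change and countable composition.

*Step 1: $H^X_1\to H^X$ is good.* Apply Lemma 1 with $T=H^X$ and $n=1$. Here $G$ is equivalent to the set $X$. We have $H^X_0\simeq H^1_0\simeq H^\varnothing$, and $[H^\varnothing,M]\simeq M(\varnothing)$ is contractible. Hence
$$[H^X_1,M]\simeq\prod_{x\in X}M(1).$$
The copy of $H^1$ indexed by $x$ maps to $H^X$ by precomposition with $\rho_x$. So restriction from $[H^X,M]$ is the Segal map, which is an equivalence.

*Step 2: $T_{n-1}\to T_n$ is good for $n\geq2$.* We use induction on $n$, for all $X$ and both choices of $T$ at once. For $|U|=n$, consider
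$$H^U_1\longrightarrow H^U_{n-1}\longrightarrow H^U .$$
The first map is good by induction (it is the identity when $n=2$). The composite is good by Step 1. So the second map is good, and Lemma 1 shows that $T_{n-1}\to T_n$ is good.

*Step 3.* By (2), we have maps
$$S^X_1=H^X_1\longrightarrow H^X\longrightarrow S^X .$$
The first is good by Step 1, and the composite is good by Step 2. So the second is good. ∎

## 3. Monoids: proof of (A) and (B)

First let $\mathcal C=\mathcal S$. Since $S^X$ is contravariant in $X\in\mathrm{Span}$, each $M\in\mathcal P$ defines a functor
$$RM:\mathrm{Span}\to\mathcal S,\qquad RM(X)=[S^X,M].$$
(This is the right Kan extension of $M$, but we use only the displayed definition.)

The maps $\mathrm{Fin}_*(X,-)\to S^X$ induced by $i$ are natural in $X\in\mathrm{Fin}_*$. They give a map
$$\varepsilon_M:(RM)i\to M,$$
natural in $M$. If $M$ is a commutative monoid, then $\varepsilon_M$ is an equivalence by Proposition 2. In that case $RM$ preserves finite products by (1).

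For $F:\mathrm{Span}\to\mathcal S$, restricting natural transformations along $i$ gives
$$\eta_F(X):F(X)\simeq\mathrm{Map}(\mathrm{Span}(X,-),F)\longrightarrow[S^X,Fi]=R(Fi)(X),$$
naturally in $X$ and $F$. The composite $\varepsilon_{Fi}(X)\circ\eta_F(X)$ is homotopic to the identity, since both Yoneda equivalences are evaluation at $\mathrm{id}_X$. If $F$ preserves finite products, then $\varepsilon_{Fi}$ is an equivalence, and hence so is $\eta_F$. Thus $R$ is inverse to $i^*$, which proves (A) for $\mathcal S$.

Now let $\mathcal C$ be arbitrary, enlarging the universe if necessary. Applying $\mathrm{Fun}(\mathcal C^{\mathrm{op}},-)$ to the equivalence just proved gives (A) for $\mathrm{Fun}(\mathcal C^{\mathrm{op}},\mathcal S)$, because products there are pointwise. Since $i$ is the identity on objects, $F$ takes representable values if and only if $Fi$ does. The equivalence therefore restricts along the Yoneda embedding to give (A) for $\mathcal C$. ∎

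Straightening [L, §3.2] identifies cocartesian fibrations over $\mathcal B$ with functors $\mathcal B\to\mathrm{Cat}_\infty$, and identifies pullback with precomposition. So (B) is the case $\mathcal C=\mathrm{Cat}_\infty$ of (A). ∎

## 4. Algebras: proof of (C)

We apply (A) to the total category $\mathcal E$.

**Lemma 3.** *A finite family of maps $(e\to e_k)$ in $\mathcal E$ is a product cone if and only if each map is $q$-cocartesian and the image of the family in $\mathrm{Span}$ is a product cone.*

*Proof.* Suppose the maps are cocartesian and lie over a product cone $(\pi_k:X\to X_k)$. By hypothesis on $q$, the functor
$$(\pi_{k!})_k:\mathcal E_X\longrightarrow\prod_k\mathcal E_{X_k}\tag{3}$$
is an equivalence.

Let $d\in\mathcal E$ lie over $Z$. The map $\mathrm{Map}(d,e)\to\prod_k\mathrm{Map}(d,e_k)$ lies over the equivalence $\mathrm{Span}(Z,X)\to\prod_k\mathrm{Span}(Z,X_k)$. By the universal property of cocartesian maps, the induced map on fibres over $s:Z\to X$ is
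$$\mathrm{Map}_{\mathcal E_X}(s_!d,e)\longrightarrow\prod_k\mathrm{Map}_{\mathcal E_{X_k}}(\pi_{k!}s_!d,\pi_{k!}e).$$
This is an equivalence because (3) is fully faithful. So the family is a product cone.

Because (3) is essentially surjective, every finite family of objects $(e_k)$ admits a cone of this kind. The converse now follows from the uniqueness of products. ∎

In particular, $q$ preserves finite products. Composition with $q$ gives a commutative square
$$
\begin{array}{ccc}
\mathrm{Fun}^\times(\mathrm{Span},\mathcal E)&\xrightarrow{\ i^*\ }&\mathrm{CMon}(\mathcal E)\\
\downarrow&&\downarrow\\
\mathrm{Fun}^\times(\mathrm{Span},\mathrm{Span})&\xrightarrow{\ i^*\ }&\mathrm{CMon}(\mathrm{Span}).
\end{array}
$$
The horizontal maps are equivalences by (A). The vertical maps are isofibrations, because $q$ is one and all four corners are full subcategories of functor categories closed under equivalence. Their fibres are therefore homotopy fibres. So the fibre over $\mathrm{id}_{\mathrm{Span}}$ maps by an equivalence to the fibre over $i$.

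By Lemma 3, a lift of $\mathrm{id}_{\mathrm{Span}}$ or of $i$ through $q$ sends standard cones to product cones exactly when it sends inert maps to cocartesian maps. The two fibres are thus $\mathrm{Alg}^\times(q)$ and $\mathrm{Alg}^\otimes(q)$. ∎

## 5. The Barratt–Eccles operad: proof of (D)

The free algebra on a finite set $X$ over the Barratt–Eccles operad [BE] is
$$\mathbb E[X]=\coprod_{n\ge0}E\Sigma_n\times_{\Sigma_n}X^n .$$
The algebraic theory of this operad is the simplicial category $\mathrm{Th}$ with finite sets as objects and
$$\mathrm{Th}(X,Y)=\mathrm{Map}_{\mathbb E}(\mathbb E[Y],\mathbb E[X])=\mathbb E[X]^Y .$$

The simplicial set $\mathbb E[X]$ is the nerve of a groupoid. Its objects are words in $X$, and its morphisms are letter-preserving bijections between their sets of positions. So $\mathrm{Th}$ is a strict (2,1)-category, in which composition is substitution of words.

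Send a family of words $(w_y)_{y\in Y}$ to the span $X\leftarrow V\to Y$, where $V$ is the set of all positions in these words. The left leg records the letter at a position, and the right leg records the word containing it. The resulting functor $\mathrm{Th}(X,Y)\to\mathrm{Span}(X,Y)$ is fully faithful by definition. It is essentially surjective because the fibres of any map $V\to Y$ can be ordered.

A position in a substituted word is a pair: a position in the outer word, and a position in the word substituted there. This identifies the span of a composite with the pullback of the two spans, naturally in bijections. For three composable morphisms, both resulting identifications send a position to the same triple of positions. The identity family of one-letter words gives the identity span, compatibly with these identifications.

We have therefore defined a pseudofunctor $\mathrm{Th}\to\mathrm{Span}$ that is the identity on objects and an equivalence on mapping groupoids. It induces an equivalence of ∞-categories. ∎
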